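\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Rc}{\mathrel{\mathscr{R}}}
\newcommand{\Lc}{\mathrel{\mathscr{L}}}
\newcommand{\Dc}{\mathrel{\mathscr{D}}}
\newcommand{\ler}{\leq_{\mathscr{R}}}
\newcommand{\lel}{\leq_{\mathscr{L}}}
\newcommand{\lej}{\leq_{\mathscr{J}}}
\newcommand{\Rcc}{\mathrm{R}}
\newcommand{\Lcc}{\mathrm{L}}
\newcommand{\Hcc}{\mathrm{H}}
\newcommand{\Dcc}{\mathrm{D}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\av}{\mathfrak{a}}
\newcommand{\bv}{\mathfrak{b}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\rv}{\mathfrak{r}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\Ga}{\Gamma}
\newcommand{\oX}{\overline{X}}
\newcommand{\wX}{\widehat{X}}
\DeclareMathOperator{\LI}{LI}
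\DeclareMathOperator{\Aut}{Aut}

\title[Locally inverse word graphs]{An order-theoretic approach to locally inverse word graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{(Primary) 20M17, 20M10 (Secondary) 05C25, 20M05}
\keywords{Locally inverse semigroup, Natural partial order, Presentation, Bipartite graph}

\begin{document}

\begin{abstract}
Oliveira attached a birooted bipartite graph to each element of a locally inverse semigroup given by a presentation. He proved that the graph determines the element, and that the natural partial order, Green's relations, idempotents, inverses and products can be read from these graphs. We give a short, self-contained proof of this theorem. An inequality in the natural partial order is first rewritten as a pair of equations. It follows by substitution that the graph of an element recognizes exactly the words lying above that element, and that homomorphisms between the graphs are given by left and right multiplications.
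\end{abstract}

\maketitle

\section{Introduction}

For a semigroup $S$, write $E(S)$ for its set of idempotents and $V(s)$ for the set of \emph{inverses} of $s\in S$, the elements $s'$ with $ss's=s$ and $s'ss'=s'$. A semigroup in which every element has an inverse is \emph{regular}, and a regular semigroup with commuting idempotents is \emph{inverse}. A regular semigroup $S$ is \emph{locally inverse} when $kSk$ is inverse for every $k\in E(S)$. Every regular semigroup carries a natural partial order, and Nambooripad \cite{na80} showed that it is compatible with multiplication precisely in the locally inverse case.

Inverse semigroups have long been studied through graphs. Munn \cite{munn} represented the elements of a free inverse semigroup by birooted trees, and Stephen \cite{stephen} extended the method to arbitrary inverse monoid presentations by means of Sch\"utzenberger automata. A basic fact of Stephen's theory is that the automaton of $s$ accepts a word exactly when the value of the word lies above $s$ in the natural partial order.

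Oliveira \cite{ol} developed the corresponding theory for locally inverse semigroups, with presentations based on Auinger's model \cite{auinger} of the bifree locally inverse semigroup. He defined a bipartite graph $\Ga_e$ for each idempotent $e$ and, by choosing two roots, a graph $\A_s$ for each element $s$. His main theorem is stated as a series of propositions in \cite[Sections 6 and 7]{ol}. It says that $\Ga_e$ is a reduced locally inverse word graph, that $\Ga_e$ is a complete invariant of the $\mathscr{D}$-class of $e$, and that both $\A_s$ and its language $L(\A_s)$ are complete invariants of $s$. It also describes, in terms of these graphs, the natural partial order, Green's relations and quasiorders, the maximal subgroups, the idempotents, the inverses, the product and the sandwich operation.

The proof in \cite{ol} is the only earlier one we know of. It relates walks to multiplication through formal inverses of words and a case analysis of translations. An inclusion of languages is then shown to induce a mapping on arrows. For general reduced graphs this mapping may fail to preserve incidence, so a further argument is needed for the graphs $\Ga_e$. The natural partial order is reached late, after isomorphisms and Green's relations, and the product is treated by way of the sandwich operation.

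In this paper we start from the order. We show that Stephen's description of the language holds for Oliveira's graphs as well:
$$L(\A_s)=\{u\,:\; s\leq u\}.$$
The idea of organizing the theory around such a formula is Stephen's; the formula for $\A_s$ does not appear in \cite{ol}. It comes from a lemma that splits an inequality $r\leq st$ into one inequality for $s$ and one for $t$. The same lemma supplies an explicit formula for the homomorphisms between the graphs, so the problem of incidence never arises, and it also gives the description of the product. We take only definitions from \cite{ol}. References to that paper in the headings of our statements identify the results being reproved.

Section 2 contains the two lemmas on the natural partial order. In Section 3, we recall the graphs and compute their languages. In Section 4, we construct the homomorphisms and prove that the graphs are complete invariants. The remaining parts of the theorem are deduced in Section 5.

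\section{Preliminaries}

Throughout, $S$ is a locally inverse semigroup. Our notation for Green's relations follows \cite{howie}: $\Rcc_s$, $\Lcc_s$, $\Hcc_s$ and $\Dcc_s$ are the classes of $s$, and $t\ler s$ [$t\lel s$, $t\lej s$] means $t\in sS$ [$t\in Ss$, $t\in SsS$]. The \emph{natural partial order} is given by
$$t\leq s\quad\Leftrightarrow\quad t=gs=sh\ \mbox{ for some } g,h\in E(S).$$
The \emph{sandwich operation} $\wedge$ of $S$ (see \cite{na81}) is defined by
\begin{equation}\label{wedge}
r\leq s\wedge t\quad\Leftrightarrow\quad r\in E(S)\cap sS\cap St.
\end{equation}

Fix $e\in E(S)$. We need three standard facts, valid in every semigroup.
\begin{itemize}
\item[(G1)] For $a\in\Lcc_e$ and $b\in\Rcc_e$, there are $p\in\Rcc_e$ and $q\in\Lcc_e$ with $pa=e=bq$. Conversely, if $p\in eS$, $a\in Se$ and $pa=e$, then $p\in\Rcc_e$ and $a\in\Lcc_e$.
\item[(G2)] For $a\in\Lcc_e$ and $b\in\Rcc_e$, we have $ba=e\Leftrightarrow b\in V(a)\Leftrightarrow ab\in E(S)$.
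\item[(G3)] For $a\in\Lcc_e$ and $b\in\Rcc_e$, we have $a\Rcc_e=\Rcc_a$ and $\Lcc_eb=\Lcc_b$. Hence $a\Rc ab\Lc b$ and $\Lcc_e\Rcc_e=\Dcc_e$.
\end{itemize}
The first is immediate from the definitions and the third is Green's Lemma. In the second, the forward implications are clear, and multiplying $abab=ab$ by $p$ on the left and by $q$ on the right gives $ba=e$.

The following lemma turns inequalities into equations.

\begin{lem}\label{key}
Let $a,q\in\Lcc_e$ and $b,p\in\Rcc_e$ satisfy $pa=e=bq$. For $s\in S$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $ab\leq s$;
\item[$(ii)$] $ps=b$ and $a\in sS$;
\item[$(iii)$] $sq=a$ and $b\in Ss$.
\end{itemize}
In particular, $ab\leq s$ if and only if $ps=b$ and $sq=a$.
\end{lem}

\begin{proof}
By duality, it suffices to compare $(i)$ and $(ii)$. If $ps=b$ and $a=sr$, then $br=pa=e$. So $ap$ and $rb$ are idempotents, and $ab=(ap)s=s(rb)$.

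Conversely, let $ab=gs=sh$ with $g,h\in E(S)$. From $a=abq$ we get $a\in sS$ and $ga=a$. Put $k=ss'$ with $s'\in V(s)$. Then $ka=a$ and $pka=pgka=e$, so $apk$ and $apgk$ are idempotents of $kSk$. They commute, whence
$$apk=(apgk)(apk)=(apk)(apgk)=apgk.$$
Multiplying by $p$ on the left and by $s$ on the right gives $ps=pgs=pab=b$.
\end{proof}

We record a consequence that is essentially due to Nambooripad \cite{na80}.

\begin{cor}\label{unique}
Let $s\in S$ and $a\in\Lcc_e$ {\normalfont[}$b\in\Rcc_e${\normalfont]}. There is at most one $b\in\Rcc_e$ {\normalfont[}$a\in\Lcc_e${\normalfont]} with $ab\leq s$, and it exists if and only if $a\in sS$ {\normalfont[}$b\in Ss${\normalfont]}.
\end{cor}

\begin{proof}
Choose $p\in\Rcc_e$ with $pa=e$. By Lemma \ref{key}, $ab\leq s$ forces $b=ps$ and $a\in sS$. If $a\in sS$, then $e=pa\in psS$, so $b=ps$ lies in $\Rcc_e$ and $ab\leq s$ by the same lemma. The other case is dual.
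\end{proof}

\begin{lem}\label{split}
Let $a\in\Lcc_e$, $b\in\Rcc_e$ and $s,t\in S$. Then $ab\leq st$ if and only if there are $n\in\Rcc_e$ and $m\in\Lcc_e$ such that
$$an\leq s,\qquad nm=e,\qquad mb\leq t.$$
\end{lem}

\begin{proof}
Take $p$ and $q$ as in (G1). By Lemma \ref{key}, $ab\leq st$ means that $pst=b$ and $stq=a$. When $nm=e$, the two displayed inequalities mean that
$$ps=n,\qquad sm=a,\qquad nt=b,\qquad tq=m.$$
These four equations imply the former two. Conversely, given the former two, put $n=ps$ and $m=tq$. The four equations hold and $nm=pa=e$, so $n\in\Rcc_e$ and $m\in\Lcc_e$ by (G1).
\end{proof}

\section{The graph of an idempotent and its languages}

In this section, we recall the definitions of \cite{ol} and prove the language formula (Proposition \ref{lang}). We then use it to check that $\Ga_e$ is a reduced locally inverse word graph.

Let $X$ be a non-empty set, let $\oX=X\cup X'$ for a disjoint copy $X'=\{x':x\in X\}$ of $X$, and put $x''=x$. The alphabet $\wX$ consists of $\oX$ and a new letter $(x\wedge y)$ for each pair $x,y\in\oX$. From now on, $S=\LI\langle X;R\rangle$ is given by a presentation. This amounts to a surjective homomorphism $\wX^+\to S$ under which, for $x,y\in\oX$, the value of $x'$ is an inverse of the value of $x$, and the value of $(x\wedge y)$ is the sandwich of the values of $x$ and $y$. In a product or an inequality of $S$, a word stands for its value.

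Our graphs have \emph{left} and \emph{right} vertices. Their edges are non-oriented \emph{lines} $(\av,\bv)$ and labeled \emph{arrows} $(\av,x,\bv)$, where $\av$ is a left vertex, $\bv$ is a right vertex and $x\in\oX$. The \emph{content} $\cb(\av)$ of a vertex $\av$ is the set of labels of the arrows incident with it. A \emph{locally inverse word graph}, or \emph{liw-graph}, is a connected graph with no empty content in which, for each arrow $(\av,x,\bv)$, there is an arrow $(\av_1,x',\bv_1)$ such that $(\av_1,\bv)$ and $(\av,\bv_1)$ are lines. It is \emph{reduced} if two arrows with the same label coincide whenever their left endpoints, or their right endpoints, are joined by lines to a common vertex.

A letter $x\in\oX$ \emph{leads} from $\av$ to $\bv$ if $(\av,x,\bv)$ is an arrow. A letter $(x\wedge y)$ \emph{leads} from $\av$ to $\bv$ if $(\av,\bv)$ is a line, $x\in\cb(\av)$ and $y\in\cb(\bv)$. A \emph{birooted graph} is a triple $\A=(\av,\Ga,\bv)$ with a left root $\av$ and a right root $\bv$. Its \emph{language} $L(\A)$ consists of the words $z_1\cdots z_j\in\wX^+$ for which there is a walk
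$$\av=\av_1,\ \bv_1,\ \av_2,\ \bv_2,\ \ldots,\ \av_j,\ \bv_j=\bv$$
such that each letter $z_i$ leads from $\av_i$ to $\bv_i$ and each $(\av_{i+1},\bv_i)$ is a line.

For $e\in E(S)$, the graph $\Ga_e$ has left vertices $\lv_a$, for $a\in\Lcc_e$, and right vertices $\rv_b$, for $b\in\Rcc_e$. Its lines are the pairs $(\lv_a,\rv_b)$ with $b\in V(a)$, that is, with $ba=e$. Its arrows are the triples $(\lv_a,x,\rv_{px})$ with $a\in xS$ and $p\in V(a)\cap\Rcc_e$. (The set $xS$ is written $(x\wedge x')S$ in \cite{ol}.)

\begin{prop}\label{lang}
For $a\in\Lcc_e$ and $b\in\Rcc_e$,
$$L(\lv_a,\Ga_e,\rv_b)=\{u\in\wX^+\,:\; ab\leq u\}.$$
\end{prop}

\begin{proof}
The definition of an arrow is condition $(ii)$ of Lemma \ref{key}. Thus
\begin{equation}\label{arrow}
(\lv_a,x,\rv_b)\mbox{ is an arrow}\quad\Leftrightarrow\quad ab\leq x.
\end{equation}
By Corollary \ref{unique}, $x\in\cb(\lv_a)$ means $a\in xS$, and $y\in\cb(\rv_b)$ means $b\in Sy$. So, by (G2) and (G3), $(x\wedge y)$ leads from $\lv_a$ to $\rv_b$ if and only if $ab\in E(S)\cap xS\cap Sy$, that is, $ab\leq x\wedge y$. This settles the words of length one. Lemma \ref{split} is the step of an induction on the length, since $nm=e$ says that $(\lv_m,\rv_n)$ is a line.
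\end{proof}

\begin{prop}[{\cite[Proposition 6.1]{ol}}]\label{reduced}
The graph $\Ga_e$ is a reduced liw-graph.
\end{prop}

\begin{proof}
Any word with value $ab$ belongs to $L(\lv_a,\Ga_e,\rv_b)$. Hence $\Ga_e$ is connected, and the first and last letters of that word show that $\cb(\lv_a)$ and $\cb(\rv_b)$ are non-empty.

If $(\lv_a,x,\rv_b)$ is an arrow, then $ab\leq x=xx'x$, so there is a walk from $\lv_a$ to $\rv_b$ for the word $xx'x$. By \eqref{arrow} and Corollary \ref{unique}, an arrow is determined by its label and either endpoint. The first and third arrows of the walk are therefore both $(\lv_a,x,\rv_b)$, and the second is the required arrow labeled by $x'$.

Finally, if $(\lv_a,x,\rv_b)$ is an arrow and $(\lv_a,\rv_p)$ [$(\lv_q,\rv_b)$] is a line, then $b=px$ [$a=xq$] by Lemma \ref{key}. So $x$ and $p$ [$q$] determine the arrow, and $\Ga_e$ is reduced.
\end{proof}

\section{The graph characterization of elements and $\mathscr{D}$-classes}

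In this section, we prove the central part of the theorem. A \emph{homomorphism} of graphs is a mapping on vertices, written on the right, that preserves sides, lines and labeled arrows. A homomorphism of birooted graphs must also preserve both roots. An \emph{isomorphism} is a homomorphism with an inverse homomorphism.

\begin{prop}[{\cite[Proposition 7.8$(i)$, Corollary 7.9$(i)$]{ol}}]\label{hom}
For $\A=(\lv_a,\Ga_e,\rv_b)$ and $\B=(\lv_c,\Ga_f,\rv_d)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] there is a homomorphism $\A\to\B$;
\item[$(ii)$] $L(\A)\subseteq L(\B)$;
\item[$(iii)$] $cd\leq ab$.
\end{itemize}
\end{prop}

\begin{proof}
A homomorphism preserves edges and can only enlarge contents, so $(i)$ implies $(ii)$. Proposition \ref{lang}, applied to a word with value $ab$, shows that $(ii)$ implies $(iii)$.

Assume $(iii)$. Lemma \ref{split}, for the idempotent $f$, gives $n\in\Rcc_f$ and $m\in\Lcc_f$ with $cn\leq a$, $nm=f$ and $md\leq b$. By Lemma \ref{key}, $am=c$, $nb=d$ and $m\in bS=eS$. Define
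\begin{equation}\label{formula}
\lv_s\varphi=\lv_{sm}\quad(s\in\Lcc_e),\qquad\qquad \rv_t\varphi=\rv_{nt}\quad(t\in\Rcc_e).
\end{equation}
If $ts=e$, then $(nt)(sm)=nem=f$. By (G1), $\varphi$ therefore sends vertices to vertices of $\Ga_f$, and lines to lines. It sends the roots of $\A$ to those of $\B$. Given an arrow $(\lv_s,x,\rv_t)$, choose lines $(\lv_s,\rv_p)$ and $(\lv_q,\rv_t)$. Then $px=t$ and $xq=s$, so
$$(np)x=nt\qquad\mbox{and}\qquad x(qm)=sm.$$
As $(np)(sm)=f=(nt)(qm)$, Lemma \ref{key} gives $(sm)(nt)\leq x$. By \eqref{arrow}, $\varphi$ preserves arrows.
\end{proof}

\begin{cor}\label{rigid}
Two homomorphisms $\Ga_e\to\Ga_f$ that agree on one vertex are equal.
\end{cor}

\begin{proof}
If a homomorphism sends $\lv_a$ to $\lv_c$ and $\rv_b$ to $\rv_d$, then $cd\leq ab$. By Corollary \ref{unique}, the image of any vertex thus determines the images of all vertices on the opposite side. Apply this twice.
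\end{proof}

\begin{prop}[{\cite[Proposition 7.1, Corollary 7.2]{ol}}]\label{iso}
For $\A=(\lv_a,\Ga_e,\rv_b)$ and $\B=(\lv_c,\Ga_f,\rv_d)$,
$$\A\cong\B\quad\Leftrightarrow\quad L(\A)=L(\B)\quad\Leftrightarrow\quad ab=cd.$$
\end{prop}

\begin{proof}
Use Proposition \ref{hom} in both directions. Homomorphisms $\A\to\B$ and $\B\to\A$ are mutually inverse by Corollary \ref{rigid}.
\end{proof}

Given $s\in S$ and an idempotent $e\in\Dcc_s$, we can write $s=ab$ with $a\in\Lcc_e$ and $b\in\Rcc_e$ by (G3). Put $\A_s=(\lv_a,\Ga_e,\rv_b)$. We have proved that $\A_s$ does not depend on these choices up to isomorphism, and that
\begin{gather*}
s=t\quad\Leftrightarrow\quad \A_s\cong\A_t\quad\Leftrightarrow\quad L(\A_s)=L(\A_t),\\
t\leq s\quad\Leftrightarrow\quad \mbox{there is a homomorphism }\A_s\to\A_t\quad\Leftrightarrow\quad L(\A_s)\subseteq L(\A_t).
\end{gather*}

\begin{cor}[{\cite[6.6--6.9]{ol}}]\label{Dclass}
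Let $e,f\in E(S)$. The isomorphisms $\Ga_e\to\Ga_f$ are the mappings \eqref{formula} with $m\in\Rcc_e\cap\Lcc_f$ and $n$ the inverse of $m$ in $\Lcc_e\cap\Rcc_f$. Consequently, $\Ga_e\cong\Ga_f$ if and only if $e\Dc f$, and $\Aut(\Ga_e)\cong\Hcc_e$.
\end{cor}

\begin{proof}
Let $m\in\Lcc_f$ and $n\in\Rcc_f$. By Proposition \ref{iso}, some isomorphism sends $\lv_e$ to $\lv_m$ and $\rv_e$ to $\rv_n$ if and only if $mn=e$. In that case $nm=f$ by (G2), so these pairs $(m,n)$ are the ones in the statement. If such an isomorphism sends $\lv_s$ to $\lv_c$, then $cn=se=s$ by Proposition \ref{iso}, and $c=cnm=sm$. Dually, it sends $\rv_t$ to $\rv_{nt}$. Lastly, $\Rcc_e\cap\Lcc_f\neq\emptyset$ means $e\Dc f$, and for $e=f$, composing the mappings \eqref{formula} multiplies their parameters $m\in\Hcc_e$.
\end{proof}

It matters in Proposition \ref{hom} that the walks go from a left vertex to a right vertex. The auxiliary result \cite[Corollary 6.5]{ol} states the equivalence of $(i)$ and $(ii)$ for endpoints on arbitrary sides, and it fails in that generality. In the right zero semigroup $\{x,y\}$, with $x'=x$ and $y'=y$, the graph $\Ga_x$ has the single left vertex $\lv_x$. The walks from $\rv_x$ to $\lv_x$ and those from $\rv_y$ to $\lv_x$ thus have the same labels. Yet no endomorphism sends $\rv_x$ to $\rv_y$, because their contents are disjoint.

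\section{Green's relations, inverses and products}

In this last section, we obtain the rest of the theorem by moving roots. A \emph{left} [\emph{right}, \emph{weak}] homomorphism of birooted graphs is a homomorphism of the underlying graphs that is only required to preserve the left root [the right root, neither root]. The same terms apply to isomorphisms.

\begin{prop}[{\cite[Propositions 7.3 and 7.8]{ol}}]\label{green}
Let $s,t\in S$.
\begin{itemize}
\item[$(i)$] There is a left {\normalfont[}right, weak{\normalfont]} isomorphism $\A_s\to\A_t$ if and only if $s\Rc t$ {\normalfont[}$s\Lc t$, $s\Dc t${\normalfont]}.
\item[$(ii)$] There is a left {\normalfont[}right, weak{\normalfont]} homomorphism $\A_s\to\A_t$ if and only if $t\ler s$ {\normalfont[}$t\lel s$, $t\lej s${\normalfont]}.
\end{itemize}
\end{prop}

\begin{proof}
Let $\A_t=(\lv_c,\Ga_f,\rv_d)$. By (G3), moving the right root [the left root, both roots] produces exactly the graphs of the elements of $\Rcc_t$ [$\Lcc_t$, $\Dcc_t$]. So $(i)$ follows from Proposition \ref{iso}.

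By Proposition \ref{hom} and Corollary \ref{unique}, a left [right, weak] homomorphism exists if and only if $c\in sS$ [$d\in Ss$, $\Lcc_f\cap sS\neq\emptyset$]. The first two conditions say that $t\ler s$ and $t\lel s$, and the third implies $t\lej s$. Conversely, if $t\lej s$, then $f=psq$ for some $p\in S$ and $q\in Sf$, and $sq\in\Lcc_f\cap sS$.
\end{proof}

The relations $\mathscr{H}$, $\leq_{\mathscr{H}}$ and $\mathscr{J}$ are conjunctions of the ones above, so they are described too. Proposition \ref{green} also has a version for languages. For a vertex $\av$, let $L_{\av,\av}$ be the set of labels of closed walks at $\av$. It consists of the empty word and of the languages obtained by taking as roots the endpoints of a line incident with $\av$.

\begin{cor}\label{loops}
For vertices $\lv_a,\rv_b$ of $\Ga_e$ and $\lv_c,\rv_d$ of $\Ga_f$,
$$L_{\lv_a,\lv_a}\subseteq L_{\lv_c,\lv_c}\ \Leftrightarrow\ c\ler a,\qquad\quad L_{\rv_b,\rv_b}\subseteq L_{\rv_d,\rv_d}\ \Leftrightarrow\ d\lel b.$$
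\end{cor}

\begin{proof}
Let $u\in\wX^+$ and choose $p\in\Rcc_e$ with $pa=e$. If $(\lv_a,\rv_n)$ is a line and $an\leq u$, then $ua=a$ by Lemma \ref{key}. If $ua=a$, then $n=pu$ satisfies $na=e$ and $an\leq u$. Hence $L_{\lv_a,\lv_a}=\{u\in\wX^*:ua=a\}$. All these words fix $c$ if $c\in aS$. For the converse, take a word with value $ap$. The second equivalence is dual.
\end{proof}

Applied to the roots, this gives the language criteria of \cite[Corollaries 7.4 and 7.9]{ol} for $\mathscr{R}$, $\mathscr{L}$, $\mathscr{H}$ and their quasiorders. Letting $c$ range over $\Lcc_f$ gives those for $\mathscr{D}$, $\lej$ and $\mathscr{J}$, since $f\Dc a$ [$f\lej a$] if and only if $\Lcc_f$ meets $\Rcc_a$ [$aS$].

\begin{prop}[{\cite[Proposition 7.5]{ol}}]\label{inverses}
Let $\A_s=(\av,\Ga,\bv)$ and $\A_t=(\av_1,\Ga_1,\bv_1)$.
\begin{itemize}
\item[$(i)$] $s$ is idempotent if and only if $(\av,\bv)$ is a line, if and only if $L(\A_s)$ contains a letter $(x\wedge y)$.
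\item[$(ii)$] $t\in V(s)$ if and only if there is a weak isomorphism $\varphi:\A_s\to\A_t$ such that $(\av\varphi,\bv_1)$ and $(\av_1,\bv\varphi)$ are lines.
\end{itemize}
\end{prop}

\begin{proof}
Part $(i)$ follows from (G2), since contents are non-empty. By Proposition \ref{iso}, the condition in $(ii)$ says that $s=ab$ and $t=cd$ for some idempotent $e$ and some $a,c\in\Lcc_e$ and $b,d\in\Rcc_e$ with $da=e=bc$. These equations give $sts=s$ and $tst=t$. Conversely, if $t\in V(s)$, take $e=st$ and $(a,b,c,d)=(e,s,t,e)$.
\end{proof}

It remains to treat the two operations of $S$. With the notation of the last proposition, form the disjoint union of $\Ga$ and $\Ga_1$, with roots $\av$ and $\bv_1$. Adding the line $(\av_1,\bv)$ gives the graph $\A_s\odot\A_t$, and adding instead the line $(\av,\bv_1)$ gives $\A_s\owedge\A_t$. Their \emph{reduced forms} $\A_s\cdot\A_t$ and $\A_s\wedge\A_t$ are the quotients obtained by repeatedly identifying two arrows, with their endpoints, that violate the definition of a reduced graph. For infinite graphs, we make all available identifications at each step and take the union of the resulting chain of equivalences.

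\begin{prop}[{\cite[7.10--7.13]{ol}}]\label{product}
Let $r,s,t\in S$. There is a homomorphism from $\A_s\cdot\A_t$ {\normalfont[}$\A_s\wedge\A_t${\normalfont]} to $\A_r$ if and only if $r\leq st$ {\normalfont[}$r\leq s\wedge t${\normalfont]}. It is then unique, and it factors uniquely through the homomorphism to $\A_{st}$ {\normalfont[}$\A_{s\wedge t}${\normalfont]}.
\end{prop}

\begin{proof}
Let $\A_r=(\lv_a,\Ga_e,\rv_b)$. Since $\Ga_e$ is reduced, a homomorphism into it factors uniquely through each of the identifications above. We may therefore work with $\A_s\odot\A_t$ and $\A_s\owedge\A_t$.

A homomorphism $\A_s\odot\A_t\to\A_r$ consists of a line $(\lv_m,\rv_n)$ of $\Ga_e$ and homomorphisms $\A_s\to(\lv_a,\Ga_e,\rv_n)$ and $\A_t\to(\lv_m,\Ga_e,\rv_b)$. By Proposition \ref{hom} and Lemma \ref{split}, these exist if and only if $r\leq st$.

A homomorphism $\A_s\owedge\A_t\to\A_r$ consists of a left homomorphism $\A_s\to\A_r$ and a right homomorphism $\A_t\to\A_r$, subject to $(\lv_a,\rv_b)$ being a line. By (G2) and Proposition \ref{green}, these exist if and only if $r\in E(S)\cap sS\cap St$. By \eqref{wedge}, this says that $r\leq s\wedge t$.

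In both cases, uniqueness follows from Corollary \ref{rigid} applied to $\Ga$ and to $\Ga_1$, each of which contains a root. The homomorphism thus equals the composite through $\A_{st}$ [$\A_{s\wedge t}$], whose second factor exists by Proposition \ref{hom} and is unique by Corollary \ref{rigid}.
\end{proof}

\end{document}
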